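# The anomalous $K_L\to\gamma\gamma$ amplitude at next-to-next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the $K_L\to\gamma\gamma$ amplitude through next-to-next-to-leading order (NNLO) in the combined chiral and $1/N_c$ expansion. The calculation includes $\eta'$ loops, unequal quark masses, and the octet, 27-plet and electroweak-penguin couplings. All $\pi^0$, $\eta$ and $\eta'$ poles collect into one strong-interaction quantity, the anomalous form factor of the up-quark axial current at the kaon mass. Its coefficient and the remaining non-pole amplitude are obtained in closed form, up to two polynomials in the masses. For the dominant coupling $G_8$, all neutral-meson loops and all poles cancel in the one-loop amplitude. What survives is normalized by the $\pi^0$ anomaly and does not depend on the $\eta'$ mass.

## 1. Introduction

The decay $K_L\to\gamma\gamma$ combines the chiral anomaly with a non-leptonic weak transition. It also normalizes the long-distance part of $K_L\to\mu^+\mu^-$, where its sign is still an open issue [1]. The amplitude is hard to compute because the $\pi^0$ and $\eta$ poles cancel at ${\cal O}(p^4)$ in SU(3) chiral perturbation theory ($\chi$PT) [2].

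Eeg and Picek [3] proposed that about half of it comes from a direct ${\cal O}(p^4)$ term, a $\Delta S=1$ extension of the Wess-Zumino-Witten (WZW) action. Such a term is absent from the chirally invariant weak lagrangian [4], and the quark operator used to generate it vanishes by the equations of motion [5]. Their underlying questions remain. Which part of the amplitude is governed by the anomaly, and is there a calculable non-pole part?

Goity and Zhang [6] studied one class of ${\cal O}(p^6)$ loops, and Gómez Dumm and Pich [7] used the U(3) theory, which contains the $\eta'$. The most complete analysis known to us is that of Gérard, Smith and Trine [8]. They computed the full ${\cal O}(p^6)$ amplitude in SU(3) and the leading amplitude in U(3). The latter proceeds only through $K_L\to\bar uu$, so that $G_8$, which contains the QCD penguin, drops out. They inserted physical pole masses by prescription. They also expected, but could not show, that cancellations in the $G_8$ term persist at higher orders in U(3).

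We have two aims. First, we carry the U(3) calculation two orders further, to the accuracy reached for $\pi^0,\eta,\eta'\to\gamma\gamma$ [9]. Second, we show that the physical poles enter through a single combination, and we prove the expected $G_8$ cancellation for the one-loop terms.

## 2. The mesonic evaluation of the $K_L\to\gamma\gamma$ amplitude

We count $p^2\sim m_q\sim1/N_c\sim\delta$. One-loop graphs with leading vertices then first enter at relative order $\delta^2$, that is, at NNLO [10]. We neglect CP violation and take $m_d\ne m_s$.

Let $U\in U(3)$, $\ell_\mu=-iU^\dagger D_\mu U$, $\psi=-i\ln\det U$ and $Q={\rm diag}(2,-1,-1)/3$. Angular brackets denote flavour traces. The leading lagrangian is

$$
{\cal L}=\frac{F^2}{4}\langle \ell_\mu\ell^\mu+\chi(U+U^\dagger)\rangle-\frac{F^2M_0^2}{12}\psi^2+\frac{F^2m_\gamma^2}{2}\langle QU^\dagger QU\rangle+{\cal L}_W, \tag{1}
$$

$$
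{\cal L}_W=F^4\Big[a\langle\lambda\ell_\mu\rangle\langle\Pi\ell^\mu\rangle+b\langle\lambda\ell_\mu\rangle\langle(1-\Pi)\ell^\mu\rangle+c\langle\lambda\ell_\mu\Pi\ell^\mu\rangle\Big]+F^6g\langle\lambda U^\dagger QU\rangle . \tag{2}
$$

Here $\lambda=\lambda_6$, $\Pi={\rm diag}(1,0,0)$, and $\chi={\rm diag}(\chi_u,\chi_d,\chi_s)$ is proportional to the quark mass matrix. The electromagnetic mass shift $m_\gamma^2$ and the electroweak-penguin term $F^2g$ count as order $\delta$. The weak mass term can be absorbed into higher-order couplings [4]. In terms of the couplings of [8], up to a common sign,

$$
a=G_8^s+\tfrac23G_{27},\qquad b=G_8+G_8^s-\tfrac13G_{27},\qquad c=G_8+\tfrac23G_{27}. \tag{3}
$$

We define the two-photon coupling of a meson $P$ by the interaction $A_PP{\cal J}$, with ${\cal J}=\frac{e^2}{8}\epsilon^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}$. Thus $A_{\pi^0}=1/(4\pi^2F)$ at leading order. We write the one-meson part of $\bar u\gamma_\mu\gamma_5u$ as $\sum_Pf_P\partial_\mu P$, with the sign convention $f_{\pi^0}=F$ in the leading isospin limit. The central quantity is

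$$
W=\sum_{P=\pi^0,\eta,\eta'}\frac{f_PA_P}{m_P^2-m_K^2}, \tag{4}
$$

built from the physical masses and residues. Throughout, $m_K$ and $F_K$ refer to the neutral kaon.

The photon does not distinguish $d$ from $s$, which makes U-spin variables convenient. We parametrize the neutral fields by

$$
\bar U={\rm diag}(e^{i\phi_u},e^{i\varphi}),\qquad \varphi=\sigma+\vec\pi\cdot\vec\tau,\qquad \kappa\equiv\pi_1, \tag{5}
$$

where $\vec\tau$ acts on $(d,s)$. Then $\lambda=\tau_1$, $\psi=\phi_u+2\sigma$, and $\kappa$ is the $K_L$ field. We abbreviate

$$
\bar\chi=\tfrac12(\chi_d+\chi_s),\qquad \Delta=\tfrac12(\chi_d-\chi_s),\qquad x=\chi_u-\bar\chi,
$$

$$
(\hat a,\hat b,\hat c)=2F^2(a,b,c),\qquad \rho=\hat a\phi_u+2\hat b\sigma .
$$

For $\phi=(\phi_u,\sigma,\pi_3)$ and squared momentum $s$, the relevant part of the effective lagrangian is

$$
\tfrac12\phi\,\Gamma(s)\phi+\tfrac12F_K^2(s-m_K^2)\kappa^2+\kappa\,v\cdot\phi+{\cal J}(j\cdot\phi+k\kappa).
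$$

Let $w=-\Gamma^{-1}j$ be the response of $\phi$ to the photons at $s=m_K^2$. To first order in the weak interaction,

$$
A_{K_L}=(v\cdot w+k)/F_K . \tag{6}
$$

The sum (4) is the corresponding response of the up-quark axial current.

At leading order, (1) and the WZW term give

$$
\begin{aligned}
{\cal L}_2={}&\frac{F^2}{4}\big[(\partial\phi_u)^2-\chi_u\phi_u^2\big]+\frac{F^2}{2}\big[(\partial\sigma)^2+(\partial\vec\pi)^2-\bar\chi(\sigma^2+\vec\pi^2)-2\Delta\sigma\pi_3\big]\\
&-\frac{F^2M_0^2}{12}\psi^2+F^2\partial\kappa\cdot\partial\rho+\frac{2\phi_u+\sigma}{6\pi^2}{\cal J}.
\end{aligned} \tag{7}
$$

The three field equations at $s=\bar\chi$ yield

$$
w_\sigma=0,\qquad F^2w_u=W=\frac{2}{\pi^2(M_0^2+3x)},\qquad F^2(\Delta w_3-xw_u)=-\frac1{2\pi^2}. \tag{8}
$$

Hence $A_{K_L}=2Fa\,m_K^2W$, in agreement with eq. (30) of [8]. The last relation in (8) is independent of $M_0$, which will be important below.

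To state the NNLO result we need the functions

$$
T_P=\frac{m_P^2}{16\pi^2}\ln\frac{m_P^2}{\mu^2},\qquad B=\frac{T_{K^+}-T_{\pi^+}}{m_{K^+}^2-m_{\pi^+}^2},
$$

$$
E=\frac1{16\pi^2}\sum_{P=\pi^0,\eta,\eta'}O_{uP}O_{\sigma P}\;h\!\left(\frac{m_P^2}{m_K^2}\right),\qquad h(y)=\frac{y^2\ln y-y+1}{(y-1)^2}. \tag{9}
$$

Here $\phi_A=\sum_PO_{AP}P/F$ diagonalizes the strong part of (7). The function $h$ is regular at $y=1$. Our main result is that, through NNLO,

$$
\boxed{A_{K_L}=m_K^2\,\big(2F_K\,a_{\rm eff}\,W+r\big)} \tag{10}
$$

with

$$
a_{\rm eff}=a+p+\frac{(b-c)(T_{\pi^+}+T_{K^+}+m_K^2B)-a\,xE-(c\,m_\gamma^2+F^2g)B}{F^2}, \tag{11}
$$

$$
r=p'+\frac{2aE-cB}{2\pi^2F}. \tag{12}
$$

The local terms $p$ and $p'$ first contribute at next-to-leading order. They are polynomials in $\bar\chi$, $\chi_u$, $\Delta^2$, $M_0^2$ and the electromagnetic couplings. Neither $a_{\rm eff}$ nor $r$ has a pole at $m_K=m_P$ or at $m_s=m_d$.

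The next two sections derive (10)–(12).

## 3. Anomalous nature of the amplitude

We first show that, for real photons, one-loop graphs correct neither $j$ nor $k$ in the variables (5). Write

$$
U=\bar Ue^{i\xi},\qquad \xi=\begin{pmatrix}0&z^\dagger\\ z&0\end{pmatrix}, \tag{13}
$$

where the doublet $z$ contains $\pi^-$ and $K^-$. All external particles are neutral, so a meson loop is either entirely charged or entirely neutral. Loops with virtual photons occur only at higher order.

Each graph contains one vertex with an $\epsilon$ tensor. It comes from the WZW action or from the weak ${\cal O}(p^4)$ operators of [4] and their nonet analogues. The tensor uses up all four powers of $p$, so these vertices contain no quark masses. Additional factors of $\psi$ cost powers of $1/N_c$ and are needed only at tree level.

Under $U\to g_RU$, with constant $g_R$ commuting with $Q$, these vertices change at most by the field-independent anomaly. Their terms quadratic in $z$ therefore depend on the neutral fields only through derivatives. To first order in a neutral field $\Phi$, gauge invariance leaves two structures, up to total derivatives:

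$$
\epsilon^{\mu\nu\alpha\beta}F_{\mu\nu}F_{\alpha\beta}\,z^\dagger Nz,\qquad
\epsilon^{\mu\nu\alpha\beta}F_{\mu\nu}\,\partial_\alpha\Phi\,(z^\dagger N'D_\beta z+{\rm h.c.}), \tag{14}
$$

with constant matrices $N$ and $N'$. A term $\epsilon F\,Dz^\dagger NDz$ reduces to the first by partial integration.

In the first structure $N$ can only be $1$ or $\lambda$. Both choices are CP-odd, so this vertex is absent.

Closing the loop on the second structure gives the vacuum expectation value of a gauge-invariant vector operator in the field of the other photon. To linear order this is proportional to $\partial^\nu F_{\nu\beta}$, whether or not the loop carries a weak insertion. It vanishes for a real photon. In particular, we do not confirm the real-photon term proportional to $m_K^2+m_\pi^2$ reported for these loops in [6]. That term would also violate the Ward identity of Sect. 4.

For neutral loops we set $z=0$. The two-photon part of the WZW action is then exactly the last term of (7), which is linear in the fields. The weak two-photon $\epsilon$ terms have no derivative left and do not depend on $\bar U$. The remaining $\epsilon$ vertices contain at most one photon, and a neutral loop cannot emit the other.

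Thus all one-loop corrections to (6) reside in the two-point functions of the neutral fields. For $\pi^0,\eta\to\gamma\gamma$, the same reasoning gives the known result that loops only renormalize the decay constants [11].

## 4. Meson loops and local terms

We use the background-field method [12] with dimensional regularization. The SU(3) weak two-point functions were studied at one loop in [13]. Here we need them with a dynamical singlet.

### Charged loops

A background-dependent unitary rotation of $z$, which leaves the determinant unchanged, turns (13) into $U=\bar ue^{i\xi}\bar u$ with $\bar u^2=\bar U$. Then

$$
\bar u\,\ell\,\bar u^\dagger=\ell_0+\nabla\xi+\tfrac i2[\ell_0,\xi]-\tfrac i2[\xi,\nabla\xi]-\tfrac14[\xi,[\xi,\ell_0]]+{\cal O}(\xi^3),
$$

where $\ell_0={\rm diag}(\partial\phi_u,\partial\varphi)+{\cal O}(\varphi^3)$ and $\nabla=\partial+{\cal O}(\varphi^2)$.

The strong lagrangian quadratic in $z$ has no term linear in the background. To first order in the weak couplings only tadpoles therefore occur, and terms with a single derivative on $z$ drop out. Put

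$$
\nu=\sigma-\phi_u,\qquad \omega=\partial(\nu+\vec\pi\cdot\vec\tau),\qquad \tilde\lambda=e^{i\varphi/2}\lambda e^{-i\varphi/2}.
$$

The terms that remain are

$$
\frac{2}{F^2}{\cal L}_z=\partial z^\dagger(1+\hat c\tilde\lambda)\partial z-z^\dagger\Big[{\cal M}^2-2F^4g\tilde\lambda+\tfrac14\omega^2-\tfrac14\hat c\,\omega\lambda\omega+\tfrac14\partial\rho\cdot\{\lambda,\omega\}-(\hat a-\hat b)\,\partial\kappa\cdot\omega\Big]z, \tag{15}
$$

$$
{\cal M}^2=\bar\chi+\tfrac12x+m_\gamma^2+\tfrac12\Delta\tau_3-\tfrac14\chi_u\phi_u^2-\tfrac1{16}\{\varphi,\{\varphi,\bar\chi+\Delta\tau_3\}\}.
$$

At coincident points, the $zz^\dagger$ propagator equals $(2/F^2)(T_0+T_1\tau_1+T_3\tau_3)$, with

$$
T_0=\tfrac12(T_{\pi^+}+T_{K^+}),\qquad T_3=\tfrac12\Delta B,\qquad T_1=-\hat cS-2F^4gB,
$$

$$
S=\frac{m_{K^+}^2T_{K^+}-m_{\pi^+}^2T_{\pi^+}}{m_{K^+}^2-m_{\pi^+}^2}=T_0+\big(\bar\chi+\tfrac12x+m_\gamma^2\big)B . \tag{16}
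$$

For the contraction of $\partial z\cdot\partial z^\dagger$, $T_3$ is replaced by $\Delta S/2$.

The term $\frac12\kappa\pi_3\tau_3$ in $\tilde\lambda$ contributes $-\frac12\Delta T_1\kappa\pi_3$, which cancels a term from ${\cal M}^2$. Taking the traces in (15) gives

$$
\begin{aligned}
{\cal L}_{\rm ch}={}&-\tfrac12T_0\big[(\partial\nu)^2+(\partial\vec\pi)^2-\bar\chi\vec\pi^2\big]-T_3\,\partial\nu\cdot\partial\pi_3+\tfrac12\Delta T_3\pi_3^2+\bar\chi T_1\kappa\sigma\\
&+\partial\kappa\cdot\partial\big[-T_1\nu-T_0\rho+(\hat c+2\hat a-2\hat b)(T_0\nu+T_3\pi_3)\big]+\dots
\end{aligned} \tag{17}
$$

Here and in (19) the dots stand for mass terms $\phi_u^2$, $\sigma^2$ and $\sigma\pi_3$. At this order they affect the amplitude only through the physical $W$.

### Neutral loops

For $z=0$ the weak lagrangian reduces to $\frac12F^2\langle\lambda\ell_\mu\rangle\partial^\mu\rho$. This is removed from the kinetic term by the substitution

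$$
e^{i\varphi}=e^{i\sigma}(n_0+i\vec n\cdot\vec\tau)\,e^{-i\rho\lambda},\qquad n_0^2+\vec n^2=1.
$$

The substitution leaves the source term unchanged, and at linear order it replaces $\kappa$ by $\kappa'=\kappa+\rho$. We obtain an $O(4)$ model whose $(d,s)$ mass term is

$$
F^2\big[\bar\chi\,n_0\cos\sigma-\Delta\,n_3\sin\sigma+\rho\,(\bar\chi\,n_1\cos\sigma+\Delta\,n_2\sin\sigma)\big]. \tag{18}
$$

The $n_2$ term is odd in the fields and does not enter the two-point functions.

Expand $n$ along geodesics, $n=(1-\frac12\zeta_k\zeta_k)\bar n+\zeta_ie_i$. To the order needed, $\bar n=(1-\frac12\vec\pi^2,\vec\pi)$ and $e_i=(-\pi_i,\ \delta_{ij}-\frac12\pi_i\pi_j)$, where now $\pi_1=\kappa'$. The fields $\phi_u$ and $\sigma$ are shifted linearly. Let $t_{AB}/F^2$ be the fluctuation propagator at coincident points. The curvature of the sphere and the average of (18) give

$$
\begin{aligned}
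{\cal L}_{\rm n}={}&-\tfrac12(t_{kk}\delta_{ij}-t_{ij})\,\partial\pi_i\cdot\partial\pi_j+\tfrac14\bar\chi(t_{kk}+t_{\sigma\sigma})(\vec\pi^2-2\rho\kappa')\\
&+t_{i\sigma}\pi_i\big(\bar\chi\sigma+\tfrac12\Delta\pi_3\big)-\bar\chi\kappa'\big(t_{\rho\sigma}\sigma+\tfrac12t_{\rho3}\pi_3\big)+\dots
\end{aligned} \tag{19}
$$

An index $\rho$ stands for the combination $\hat a\phi_u+2\hat b\sigma$.

For $P=\pi^0,\eta,\eta'$ define

$$
B_P=\frac{T_P-T_K}{m_P^2-m_K^2},\qquad S_P=T_P+m_K^2B_P,\qquad S_{AB}=\sum_PO_{AP}O_{BP}S_P .
$$

Then $t_{11}=t_{22}=T_K$, and for flavour-diagonal $A,B$,

$$
t_{AB}=\sum_PO_{AP}O_{BP}T_P,\qquad t_{1B}=-\bar\chi\sum_PO_{\rho P}O_{BP}B_P .
$$

Equation (7) implies

$$
(m_P^2-\bar\chi)\,O_{3P}=\Delta\,O_{\sigma P},\qquad OO^T={\rm diag}(2,1,1).
$$

From these relations,

$$
\Delta t_{1\sigma}=-\bar\chi\,t_{\rho3},\qquad \bar\chi(t_{33}-T_K)+\Delta t_{3\sigma}=\Delta S_{\sigma3},\qquad S_{u3}=\Delta E . \tag{20}
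$$

For the last identity, subtract from $S_P$ its value $S_K$ at $m_P=m_K$, and use

$$
\frac{S_P-S_K}{m_P^2-m_K^2}=\frac{h(m_P^2/m_K^2)+\ln(m_K^2/\mu^2)}{16\pi^2}.
$$

The $P$-independent terms drop out because $OO^T$ is diagonal.

By (20), the on-shell mixing in (19), apart from the $\rho\kappa'$ term, is $-m_K^2\kappa'(S_{\rho3}\pi_3+S_{\rho\sigma}\sigma)$. In both (18) and (19), $\rho\kappa'$ occurs in the combination $\kappa'^2-2\rho\kappa'\simeq\kappa^2$. On returning to $\kappa$, it is therefore replaced by $\partial\kappa\cdot\partial\rho$ times the coefficient of the kinetic term.

### The one-loop amplitude

Adding (7), (17) and (19), we find $F_K^2=F^2-T_0-T_K-t_{33}$ and

$$
\frac{v\cdot\phi}{m_K^2}=F_K^2\rho+T_1\phi_u+(\hat c+2\hat a-2\hat b)(T_0\nu+T_3\pi_3)-S_{\rho3}\pi_3-S_{\rho\sigma}\sigma . \tag{21}
$$

We also need $w_\sigma$, which now differs from zero. It follows from the $\pi_3$ equation at $s=m_K^2$, where the part common to all three $\pi_i$ vanishes. Using (17), (19) and (20), and dividing by $\Delta$,

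$$
F^2w_\sigma=(T_3+S_{\sigma3})\,w_3+\tfrac12m_K^2B\,w_u . \tag{22}
$$

The up-quark axial current is $2\,\partial{\cal L}/\partial(\partial^\mu\phi_u)$, so that

$$
W=F^2w_u+2(T_3w_3-T_0w_u). \tag{23}
$$

Now set $\phi=w$ in (21). To one-loop accuracy, the coefficients of the four couplings are

$$
\begin{aligned}
\hat a:&\quad F_K^2W/F^2-E\,\Delta w_3,\\
\hat b:&\quad 2F^2w_\sigma-2(T_3w_3-T_0w_u)-2S_{\sigma3}w_3=(2T_0+m_K^2B)\,w_u,\\
\hat c:&\quad T_3w_3-(S+T_0)w_u=-(2T_0+m_K^2B+m_\gamma^2B)\,w_u+\tfrac12B(\Delta w_3-xw_u),\\
g:&\quad -2F^4B\,w_u .
\end{aligned} \tag{24}
$$

In the loop terms we may use (8) to eliminate $\Delta w_3$ and $w_u$. This gives (10)–(12), apart from $p$ and $p'$.

### Local terms

It remains to show that the higher-order tree graphs have the form (10). No operator basis is needed. Covariant field redefinitions make $\Gamma$ linear in $s$, and make $j$ and the axial-current couplings independent of $s$. All vertices are polynomials, constrained by three symmetries.

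**(i) Axial rotation along $\lambda$.** The transformation $U\to e^{i\varepsilon\lambda/2}Ue^{i\varepsilon\lambda/2}$ shifts $\kappa$ by $\varepsilon$. It leaves $Q$ and the weak spurion $\lambda$ invariant. It has no anomaly, because $\langle\lambda\rangle=\langle\lambda Q^2\rangle=0$. It is broken only by $\{\lambda,\chi\}=2\bar\chi\lambda$. Every term in $v$ and $k$ therefore contains $s$ or $\bar\chi$, and on shell $m_K^2$ factors out.

This is the Sutherland-Veltman argument [14] applied to $K_L$. It covers the two-quark operator of [3] as well, and so excludes a mass-independent $\Delta S=1$ WZW coupling of $K_L$ to two photons.

**(ii) The interchange $d\leftrightarrow s$** (cf. [15]). This leaves $\lambda$ invariant and reverses $\Delta$ and $\pi_3$. Coefficients with one index 3 are thus $\Delta$ times a polynomial in $\Delta^2$. The others are even in $\Delta$.

**(iii) Vector U-spin.** The strong quadratic forms of $\pi_3$ and $\kappa$ differ by a multiple of $\Delta^2$. Hence $\Gamma_{33}(m_K^2)$ is divisible by $\Delta^2$.

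Consider the $\pi_3$ equation divided by $\Delta$, together with the $\sigma$ equation. By (ii) and (iii), these are two linear equations for $(w_\sigma,\Delta w_3)$ with polynomial coefficients. Their leading matrix is

$$
-F^2\begin{pmatrix}1&0\\ \frac23M_0^2&1\end{pmatrix},
$$

with determinant $F^4$. They can therefore be solved order by order without producing any mass denominator. The solution expresses $w_\sigma$ and $\Delta w_3$ as affine functions of $w_u$.

By (ii), both $v\cdot w$ and $W$ are combinations of $w_u$, $w_\sigma$ and $\Delta w_3$ with polynomial coefficients. Both are thus affine in $w_u$, and the slope of $W$ is $F^2(1+{\cal O}(\delta))$. Eliminating $w_u$ and using (i), we obtain

$$
A^{\rm tree}_{K_L}=m_K^2\big[2F_K(a+p)W+p'\big]
$$

at every order, with polynomial $p$ and $p'$. Products of higher-order vertices with loops lie beyond NNLO. This completes the derivation of (10)–(12).

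Since $E$ is scale independent, the local terms run according to

$$
16\pi^2F^2\frac{dp}{d\ln\mu^2}=(b-c)(m_{\pi^+}^2+m_{K^+}^2+m_K^2)-c\,m_\gamma^2-F^2g,\qquad
\frac{dp'}{d\ln\mu^2}=-\frac{c}{32\pi^4F}. \tag{25}
$$

Both expressions are polynomial, as renormalizability requires.

## 5. Discussion and Conclusions

The calculation can be checked in the SU(3) theory, obtained by omitting the $\eta'$ loop and letting $M_0\to\infty$. For these checks we set $g=m_\gamma=0$.

- In the isospin limit $F_K^2=F^2-\frac34T_\pi-\frac32T_K-\frac34T_\eta$, as in [12].
- For degenerate masses, the 27-plet part of (21) gives a matrix element with leading logarithm $F_K^2m_K^2(1-3T_K/F^2)$. This is the known logarithm of the kaon bag parameter [16].
- The constraint $w_u=-2w_\sigma$ turns (22) and (23) into $W=-E/(2\pi^2F^2)$ at one loop. Then $E$ cancels in (10), and only $(G_8+\frac23G_{27})B$ survives. This is the combination of couplings and tadpoles in the appendix of [8].

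Now take the pure octet interaction, $a=0$ and $b=c=G_8$, again with $g=m_\gamma=0$. The loop term in (11) vanishes identically, and

$$
A_{K_L}^{\rm loop}\Big|_{G_8}=-2G_8\,m_K^2\,\frac{T_{K^+}-T_{\pi^+}}{m_{K^+}^2-m_{\pi^+}^2}\,A_{\pi^0}\qquad\text{for every }M_0 . \tag{26}
$$

Individual graphs contain $\pi^0$, $\eta$ and $\eta'$ loops, and they are enhanced by the nearby $\eta$ pole. The neutral loops cancel within the second line of (24). The poles cancel between the second and third lines, together with the last relation in (8). Thus the SU(3) logarithm is the complete one-loop octet amplitude, however light the $\eta'$ is.

Equation (26) is a non-pole amplitude normalized by $\pi^0\to\gamma\gamma$, the kind of term sought in [3], but it carries an extra factor $m_K^2$. Our proof does not exclude a local octet contribution to $p$. By (25), no such term is required by renormalization.

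For orientation we use the following inputs:

- $F=92.2$ MeV and $F_K=110$ MeV;
- $A_{\pi^0}=A_\eta=0.274\ {\rm GeV}^{-1}$ and $A_{\eta'}=0.344\ {\rm GeV}^{-1}$;
- $(f_\eta,f_{\eta'})=1.07F(\cos\theta,\sin\theta)$, with the quark-basis mixing angle $\theta=39.3^\circ$ [17].

The three poles give $m_K^2W\simeq-0.0273+0.0986+0.0079\simeq0.079$. In the loops we use physical masses and the same angle, which gives $16\pi^2E\simeq0.54$. For $\mu=0.77$ GeV, $p=p'=0$ and no electromagnetic terms,

$$
A_{K_L}\simeq0.0174\ {\rm GeV}\times\big(0.81\,G_8^s+1.12\,G_{27}+0.033\,G_8\big). \tag{27}
$$

Without the explicit loop terms, the bracket would be $G_8^s+0.67\,G_{27}$.

The measured rate corresponds to $|A_{K_L}|\simeq3.7\times10^{-8}\ {\rm GeV}^{-1}$. We take $G_8=9.1\times10^{-6}\ {\rm GeV}^{-2}$ and $G_{27}=5.3\times10^{-7}\ {\rm GeV}^{-2}$ [8]. The non-pole term (26) is then 14% of the measured amplitude. The negative solution for $G_8^s/G_8$ moves from $-0.27$ to $-0.41$, compared with the QCD-inspired estimate $-0.38\pm0.12$ of [8].

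Varying $\mu$ from 0.6 to 1 GeV moves the first number between 4% and 25%, and the second between $-0.3$ and $-0.6$. This spread indicates the size of the omitted local terms and is not an error bound.

We have not determined $G_8^s$, $p$ or $p'$, so we predict neither the rate nor the sign of the amplitude. What we have established is its complete form through NNLO. The small denominators occur only in the anomalous form factor $W$, every remaining logarithm is given by (11) and (12), and the one-loop octet amplitude has no pole at all.
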